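\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Positive subharmonic solutions to indefinite ODEs with friction: a sharp threshold and an exact count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We answer a question of Boscaggin and Feltrin on the damped equation
\[
u''+cu'+a(t)u^p=0,
\]
where $p>1$ and $a(t)$ is $T$-periodic with finitely many changes of sign in a period. They asked whether the necessary condition $\int_0^Ta<0$ yields positive subharmonic solutions. For every $c\neq0$, it fails to do so for some weights. For every fixed weight, however, it gives subharmonics of all orders and chaos once $|c|$ is large. For generic smooth weights we then find all the positive entire solutions: exactly $2^{rk}-1$ of them have period $kT$, where $r$ counts the record minima of a primitive of $a$. For weights whose mean value tends to zero, we locate the transition between the two regimes with the sharp constant.
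\end{abstract}

\section{Introduction}

This paper is about \textit{positive subharmonic solutions} of the superlinear indefinite equation with friction
\begin{equation}\label{eq}
u''+cu'+a(t)u^p=0,
\end{equation}
where $p>1$, $c\in\R$ and $a(t)$ is a $T$-periodic weight which changes sign.

The search for positive periodic solutions of indefinite equations goes back to a question of Butler \cite{Bu}. If $u$ is a positive $kT$-periodic solution of \eqref{eq}, division by $u^p$ turns the friction term into an exact derivative, and one finds $k\int_0^Ta=-p\int_0^{kT}u'^2/u^{p+1}$. So, whatever $c$ is, it is necessary that
\begin{equation}\label{mean}
\int_0^Ta(t)\,dt<0.
\end{equation}
Feltrin and Zanolin \cite{FZ15} proved that, for weights with finitely many changes of sign, \eqref{mean} gives a positive $T$-periodic solution for every $c$.

Subharmonics have been reached in two ways. The first one needs a weight $q^+-\mu q^-$ with $\mu$ very large. It yields subharmonics of all orders and chaos, see \cite{BBV} for $c=0$ and \cite{FZ17} for any $c$. The second one is due to Boscaggin and Feltrin \cite{BF}, who obtained subharmonics of all large orders from \eqref{mean} alone. They use the Poincar\'e--Birkhoff theorem, and therefore need $c=0$. The two methods are compared in \cite{Fe}, and the same alternative appears for a related model in \cite[Section~6.1]{BFS}. The remaining case, that of $c\ne0$ and a general weight satisfying \eqref{mean}, is the open problem with which \cite{BF} ends.

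Its solution has two sides.

\begin{theorem}\label{th-intro}
Let $p>1$.
\begin{itemize}
\item[$(i)$] Let $a$ be continuous, $T$-periodic and sign-changing, with finitely many zeros in a period, and assume \eqref{mean}. If $|c|$ is large enough, then \eqref{eq} has positive subharmonic solutions of every order $k$, and their number grows exponentially with $k$.
\item[$(ii)$] For every $c\neq0$ there is a weight as in $(i)$ for which \eqref{eq} has no positive subharmonic solution of order $k\geq2$.
\end{itemize}
\end{theorem}

Thus friction can destroy all the subharmonics found in \cite{BF}, but more friction always brings subharmonics back. The results of Section~\ref{sec3} are much more precise. For the equation
\[
u''+cu'+(\sin t-\eps)u^p=0,\qquad 0<\eps<1,
\]
they say the following. If $\eps$ is fixed and $|c|$ is large, there are \textit{exactly} $2^k-1$ positive $2k\pi$-periodic solutions, for all $k$ at once. As $\eps\to0$, there are no positive subharmonics of order $k\ge2$ when $1\le|c|\le(\frac p{p-1}-o(1))/\eps$, and there are some of every order when $|c|\geq(\frac p{p-1}+o(1))/\eps$. The earlier exact counts under \eqref{mean} that we know of are uniqueness theorems for $T$-periodic solutions with special weights, such as two-step functions \cite{BFZ,Ca}.

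Here is the mechanism. For large $c>0$, a rescaled solution follows the first order equation $v'=-a(t)v^p$, along which $v^{1-p}/(p-1)$ is a primitive of $a$. By \eqref{mean}, this primitive eventually reaches zero and $v$ blows up. The true solution can survive only if this happens where $a$ turns from negative to positive. There it makes a thin spike, after which it may restart at any height. In particular it may aim at any later record minimum of the primitive, and this freedom produces a full shift.

In Section~\ref{sec2} we give a topological criterion for subharmonics and chaos. Section~\ref{sec3} contains the main statements. They are proved in Section~\ref{sec4}, where the exact count rests on a uniqueness and non-degeneracy theorem for the profile of the spike. Section~\ref{sec5} collects some comments and says what is left open.

\section{Shooting, Poincar\'e--Miranda theorem, subharmonics}\label{sec2}

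From now on $p>1$, $\kappa:=p/(p-1)$, and $a$ is $T$-periodic and locally integrable. Solutions are meant in the Carath\'eodory sense, and in Cauchy problems $u^p$ stands for $(u^+)^p$. A solution is \textit{entire} if it is defined on $\R$. By uniqueness, a non-negative entire solution is either zero or positive. A \textit{subharmonic of order $k$} is a $kT$-periodic solution which is not $lT$-periodic for $l=1,\dots,k-1$. Its translates by multiples of $T$ form its \textit{periodicity class}.

We use the same structural assumption as \cite{BF}:
\begin{itemize}
\item[$(a_1)$] \textit{there are $m\geq1$ and points $\sigma_i<\tau_i<\sigma_{i+1}$ $(i\in\Z)$, with $\sigma_{i+m}=\sigma_i+T$ and $\tau_{i+m}=\tau_i+T$, such that $a\geq0$ and $a\not\equiv0$ on $[\sigma_i,\tau_i]$, while $a\le0$ on $[\tau_i,\sigma_{i+1}]$.}
\end{itemize}

Time reversal changes the sign of $c$, so we assume $c>0$. Replacing $u$ by $c^{1/(p-1)}u$ and setting $z:=u+u'/c$, we write \eqref{eq} as
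\begin{equation}\label{sys}
u'=c(z-u),\qquad z'=-a(t)u^p,
\end{equation}
that is, $u''+cu'+c\,a(t)u^p=0$. All the proofs use this normalization. Notice that $u(t)$ is an average of $u(t')$ and of the values of $z$ on $[t',t]$:
\begin{equation}\label{avg}
u(t)=e^{-c(t-t')}u(t')+c\int_{t'}^te^{-c(t-s)}z(s)\,ds.
\end{equation}

We call $\theta\in(\sigma_i,\tau_i)$ \textit{admissible} if $\int_{\sigma_i}^\theta a>0$ and $\int_\theta^{\tau_i}a>0$. The following concavity argument is standard (cf.\ \cite[Lemma~4.1]{BF}).

\begin{lemma}\label{lem-bound}
Fix $c>0$ and admissible times $t'<t''$ lying in different intervals $[\sigma_i,\tau_i]$. The non-negative solutions on $[t',t'']$ form a compact subset of $\mathcal C^1([t',t''])$.
\end{lemma}

\begin{proof}
In the variable $x=-e^{-ct}$ the equation reads $u_{xx}+\beta(x)u^p=0$, where $\beta$ has the sign of $a$. Let $[x_1,x_2]$ be an interval where $\beta\geq0$ and $\beta\not\equiv0$, and let $M$ be the maximum of $u$ there. By concavity, $u\geq M\min\{x-x_1,x_2-x\}/(x_2-x_1)$. Green's formula at the midpoint then gives $M\geq\gamma M^p$, with $\gamma>0$ independent of $u$. On the remaining intervals $u$ is convex, so it is bounded by its values at the endpoints. Compactness now follows from the equation.
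\end{proof}

We say that the equation is \textit{chaotic on $2^r$ symbols} if there are a set $\mathcal K$ of non-negative entire solutions, compact in $\mathcal C^1_{\rm loc}(\R)$ and invariant under translation by $\pm T$, and a continuous surjection $\omega\colon\mathcal K\to\{0,1\}^\Z$ (the \textit{code}) such that
\begin{itemize}
\item $\omega_j(u(\cdot+T))=\omega_{j+r}(u)$ for all $j$;
\item every non-zero $rk$-periodic sequence is the code of a positive $kT$-periodic solution.
\end{itemize}
In this case there are at least $2^{rk}-1$ positive $kT$-periodic solutions. For $k\geq2$ there are at least $\mathcal L(r,k)$ periodicity classes of positive subharmonics of order $k$, where $\mathcal L(r,k)$ is the number of orbits of minimal period $k$ of the full shift on $2^r$ symbols. Recall that $\mathcal L(r,k)\geq1$ and that $\mathcal L(r,k)\sim2^{rk}/k$ as $k\to\infty$.

Our criterion is a variant of the methods of stretching along paths \cite{PZ} and of covering relations \cite{ZG}, arranged so as to allow blow-up. Let $(t_j)_{j\in\Z}$ be increasing admissible times, lying in different intervals $[\sigma_i,\tau_i]$, with $t_{j+r}=t_j+T$. A solution \textit{survives step $j$} if it is defined on $[t_j,t_{j+1}]$, $u\geq0$ there, and $z(t_{j+1})>0$.

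\begin{proposition}\label{prop}
Let $\eta>0$ and let $0<Y_j<Z_j$ be $r$-periodic sequences. Assume that, for all $j$ and all solutions with $u(t_j)\geq0$ and $|u(t_j)-z(t_j)|\le\eta$:
\begin{itemize}
\item[$(H_1)$] if the solution survives step $j$, then $|u(t_{j+1})-z(t_{j+1})|\le\eta$;
\item[$(H_2)$] if $z(t_j)\in\{0,Z_j\}$, then it does not survive step $j$;
\item[$(H_3)$] if $z(t_j)=Y_j$, then it survives step $j$ and $z(t_{j+1})>Z_{j+1}$.
\end{itemize}
Then the equation is chaotic on $2^r$ symbols. The set $\mathcal K$ consists of the non-negative entire solutions with $0\le z(t_j)\le Z_j$ and $|u(t_j)-z(t_j)|\le\eta$ for all $j$, and $\omega_j(u)=1$ if and only if $z(t_j)>Y_j$.
\end{proposition}

\begin{proof}
The set $\mathcal K$ is compact by Lemma~\ref{lem-bound}. By $(H_3)$ we have $z(t_j)\ne Y_j$ on $\mathcal K$, so the code is continuous. Non-zero periodic sequences are dense, so it remains to realize them by periodic solutions.

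For $(\zeta,\xi)\in[0,Z_j]\times[-\eta,\eta]$, consider the solution with $z(t_j)=\zeta$ and $u(t_j)=(\zeta+\xi)^+$. Let $\mathcal D$ be the set of those $(\zeta,\xi)$ for which $u$ is defined and non-negative on $[t_j,t_{j+1}]$. Put
\[
(F_j,G_j):=\bigl(z(t_{j+1})^+,u(t_{j+1})\bigr)\ \text{ on }\mathcal D,\qquad (F_j,G_j):=(0,0)\ \text{ elsewhere}.
\]
By Lemma~\ref{lem-bound}, $\mathcal D$ is closed. Non-trivial solutions have no double zeros, so a point of $\mathcal D$ with $u(t_{j+1})>0$ is in its relative interior. At the other points of $\mathcal D$ we have $u(t_{j+1})=0\geq z(t_{j+1})$. Hence $F_j$ and $G_j$ are continuous.

Let $(\omega_j)$ be non-zero and $rk$-periodic. Let $\zeta_j$ range over $[0,Y_j]$ if $\omega_j=0$ and over $[Y_j,Z_j]$ if $\omega_j=1$, and let $|\xi_j|\le\eta$. With $\Pi$ the nearest point projection onto $[-\eta,\eta]$, consider the functions
\[
F_j(\zeta_j,\xi_j)-\zeta_{j+1},\qquad \xi_{j+1}-\Pi\bigl((G_j-F_j)(\zeta_j,\xi_j)\bigr),\qquad j\in\Z/rk\Z.
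\]
The first one is positive on the face $\zeta_j=Y_j$ by $(H_3)$, and non-positive on the opposite face by $(H_2)$. The second one is non-negative for $\xi_{j+1}=\eta$ and non-positive for $\xi_{j+1}=-\eta$. The Poincar\'e--Miranda theorem gives a common zero.

At this zero, $\zeta_j=0$ would imply $\zeta_{j+1}=0$ by $(H_2)$. Then all the $\zeta_j$ would vanish, although some $\omega_j$ is $1$. So every piece survives its step, and by $(H_1)$ the projection $\Pi$ has no effect. The pieces therefore join into a positive $kT$-periodic solution with the given code.
\end{proof}

\section{Statement of the main results}\label{sec3}

We state the results for $c>0$. For $c<0$ they apply to the weight $a(-t)$.

Assume $(a_1)$ and \eqref{mean}, and put $A(t):=\int_0^ta$. We call $\sigma_i$ a \textit{record} if
\[
A(\sigma_i)<A(\sigma_h)\quad\text{for every }h<i.
\]
Records exist, because $A(t)\to+\infty$ as $t\to-\infty$, and they form a $T$-periodic set. Let $r\in\{1,\dots,m\}$ be their number in a period.

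\begin{theorem}\label{th1}
Let $a$ be a $T$-periodic locally integrable function satisfying $(a_1)$ and \eqref{mean}. There is $c^*>0$ such that, for every $c>c^*$, equation \eqref{eq} is chaotic on $2^r$ symbols. In particular, it has positive subharmonic solutions of every order.
\end{theorem}

For generic smooth weights, this accounts for all the positive entire solutions.

\begin{theorem}\label{th2}
Assume in addition that $a\in\mathcal C^1(\R)$ has only simple zeros, and that the numbers $A(\sigma_i)$, $i\in\Z$, are pairwise distinct. There is $c^{**}>0$ such that, for every $c>c^{**}$, the code is a homeomorphism from the set of all non-negative entire solutions of \eqref{eq} onto $\{0,1\}^\Z$. Consequently:
\begin{itemize}
\item for every $k\geq1$ there are exactly $2^{rk}-1$ positive $kT$-periodic solutions;
\item for every $k\geq2$ there are exactly $\mathcal L(r,k)$ periodicity classes of positive subharmonics of order $k$;
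\item translation by $T$ has topological entropy $r\log2$ on this set.
\end{itemize}
\end{theorem}

The condition on the numbers $A(\sigma_i)$ always holds if $m=1$.

The last theorem shows that a condition on $c$ is needed, and determines it when the mean value is small. Let $b\in\mathcal C^1(\R)$ be $T$-periodic, with zero mean and only simple zeros. Let $B$ be the primitive of $b$ with $\min B=0$. The function $b^2/B$ extends continuously to the zeros of $B$, and we define
\[
\Lambda:=\frac{p}{p-1}\,\frac1T\int_0^T\frac{b(t)^2}{B(t)}\,dt.
\]

\begin{theorem}\label{th3}
Let $c_0>0$ and $0<\lambda_1<\Lambda<\lambda_2$. There is $\eps_0>0$ such that the following holds for $a=b-\eps$ with $0<\eps<\eps_0$.
\begin{itemize}
\item[$(i)$] If $c_0\le c\le\lambda_1/\eps$, then \eqref{eq} has exactly one positive $T$-periodic solution, and no positive subharmonic solution of order $k\geq2$.
\item[$(ii)$] If $c\geq\lambda_2/\eps$, then \eqref{eq} is chaotic on two symbols, and so has positive subharmonic solutions of every order.
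\end{itemize}
\end{theorem}

Theorem~\ref{th-intro} follows from Theorems~\ref{th1} and~\ref{th3}$(i)$. For $b=\sin t$ we have $b^2/B=1+\cos t$, so that $\Lambda=p/(p-1)$.

\section{Proof of the main results}\label{sec4}

The letters $C$, $K$, $\gamma$ denote positive constants which depend neither on $c$ nor on the solution.

\subsection{Three estimates}

From $(u-z)'=-c(u-z)+au^p$ we see that, if $|u|,|z|\le K$ on $[t',t]$, then
\begin{equation}\label{relax}
|u(t)-z(t)|\le2Ke^{-c(t-t')}+K^p\int_{t'}^te^{-c(t-s)}|a(s)|\,ds.
\end{equation}
The last term tends to zero uniformly as $c\to\infty$.

\begin{lemma}\label{lem-pos}
Let $a\geq0$ on $[\sigma,\tau]$, let $\theta\in(\sigma,\tau)$ satisfy $\int_\sigma^\theta a>0$ and $\int_\theta^\tau a>0$, and let $\eta>0$. For $c$ large enough:
\begin{itemize}
\item[$(i)$] if $u\geq0$ on $[\sigma,\theta]$ and $z(\theta)>0$, then $|u(\theta)-z(\theta)|\le\eta$;
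\item[$(ii)$] if $z(\theta)\le0<u(\theta)$, then $u$ changes sign at a later time, and $z\le0$ until then.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\sigma<\theta_1<\theta_2<\theta_3<\theta<\theta_4<\tau$ so that $a$ has positive integral on $[\theta_1,\theta_2]$, on $[\theta_2,\theta_3]$ and on $[\theta,\theta_4]$.

$(i)$ On $[\sigma,\theta]$ the function $z$ is positive and non-increasing. By \eqref{avg}, for $t\geq\sigma+1/c$ we have $u\geq z/2$, hence $(z^{1-p})'\geq(p-1)2^{-p}a$. If $\theta_1\geq\sigma+1/c$, it follows that
\begin{equation}\label{two}
z(\theta_2)^{1-p}\geq(p-1)2^{-p}\int_{\theta_1}^{\theta_2}a,\qquad
\min_{[\theta_2,\theta_3]}u^p\int_{\theta_2}^{\theta_3}a\le z(\theta_2).
\end{equation}
By \eqref{avg}, $u,z\le K$ on $[\theta_3,\theta]$, and \eqref{relax} applies.

$(ii)$ As long as $z\le0\le u$, we have $u'\le-cu$. We may assume that $u>0$ on $[\theta,\theta_4]$. With $\gamma=\int_\theta^{\theta_4}a$, for $t\geq\theta_4$ and as long as $z\le0\le u$,
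\[
z(t)\le u(\theta_4)^p\Bigl(-\gamma+\int_\tau^\infty|a(s)|e^{-pc(s-\theta_4)}\,ds\Bigr)\le-\frac\gamma2u(\theta_4)^p
\]
for large $c$. Since $u'\le cz$, the claim follows.
\end{proof}

By \eqref{avg}, $\min\{u,z\}$ is non-decreasing on intervals where $a\le0$. The next lemma is a bound of Keller--Osserman type which is uniform in $c$.

\begin{lemma}\label{lem-neg}
Let $ch\geq1$ and $\alpha>0$. Suppose that $a\le0$ on $[t^*-h,t^*]$ and that $\int_{t^*-l}^{t^*-3l/4}|a|\geq\alpha l$ for $0<l\le h$. Then every non-negative solution on $[t^*-h,t^*]$ satisfies
\[
\min\{u,z\}(t^*-h)\le C_p(\alpha h)^{-1/(p-1)},
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $l_n=2^{-n}h$ and $q_n=\min\{u,z\}(t^*-l_n)$, and assume $q_0>0$. From time $t^*-3l_n/4$ on, $z\geq\alpha l_nq_n^p$. So \eqref{avg} gives
\[
q_{n+1}\geq(1-e^{-cl_n/4})\alpha l_nq_n^p\geq\tfrac18\alpha h4^{-n}q_n^p.
\]
The numbers $x_n=\frac18\alpha h4^{-n}q_n^{p-1}$ thus satisfy $x_{n+1}\geq x_n^p/4$. If $x_0^{p-1}\geq4$, then $x_n\geq x_0$ for all $n$ and $q_n\to\infty$, which is impossible.
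\end{proof}

The non-negative solutions of the reduced equation $v'=-av^p$ are
\[
v_\ell(t):=\bigl[(p-1)(A(t)-\ell)\bigr]^{-1/(p-1)},\qquad\ell\in[-\infty,+\infty),
\]
on intervals where $A>\ell$. Here $v_{-\infty}=0$, and $v_\ell$ increases with the \textit{level} $\ell$. We need a simple case of Tikhonov's theorem.

\begin{lemma}\label{lem-slow}
Let $A>\ell$ on $[t',t'']$ and $c_n\to\infty$. Consider solutions with $0\le u_n(t')\le C$ and $z_n(t')\to v_\ell(t')$. For large $n$ they are defined and uniformly bounded on $[t',t'']$. Moreover $z_n\to v_\ell$ uniformly, and $u_n\to v_\ell$ locally uniformly on $(t',t'']$. If $\ell$ is finite, then $u_n\geq0$ for large $n$.
\end{lemma}

\begin{proof}
Take $K>C+\max v_\ell$. As long as $|z_n|\le K$, we have $|u_n|\le K$ by \eqref{avg}. Then \eqref{relax} shows that $z_n'+a(z_n^+)^p\to0$ in $L^1$. Gronwall's lemma, \eqref{relax} and \eqref{avg} give the conclusions.
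\end{proof}

\subsection{Existence of subharmonics: proof of Theorem~\ref{th1}}\label{sec42}

List the records in increasing order as $\sigma_j^*$, $j\in\Z$. The levels $\ell_j:=A(\sigma_j^*)$ are strictly decreasing. All the choices below are made for $r$ consecutive indices and then extended by periodicity.

Pick an admissible time $t_j$ in the positivity interval which starts at $\sigma_j^*$. Let $I_j$ be the negativity interval which ends at $\sigma_{j+1}^*$. Between $t_j$ and $I_j$ we have $A\geq\ell_j$. On $I_j$, the function $A$ goes down from a value above $\ell_j$ to $\ell_{j+1}$. Choose an interior point $t^*$ of $I_j$ where $A(t^*)<\ell_j$ and $A'(t^*)$ exists and is negative. For small $h,\alpha>0$ and all $c\geq1/h$, Lemma~\ref{lem-neg} applies on $[t^*-h,t^*]\subset I_j$, and
\[
\ell_j':=A(t^*-h)\in(\ell_{j+1},\ell_j).
\]
Finally choose $\ell_j''\in(\ell_{j+1}',\ell_{j+1})$ and set
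\[
Y_j:=v_{\ell_j''}(t_j),\qquad Z_j:=v_{\ell_j'}(t_j),\qquad\eta:=1.
\]

We check the hypotheses of Proposition~\ref{prop} for large $c$. Lemma~\ref{lem-pos} gives $(H_1)$ and the case $z(t_j)=0$ of $(H_2)$.

Let $z(t_j)=Y_j$. On $[t_j,t_{j+1}]$ we have $A\geq\ell_{j+1}>\ell_j''$. By Lemma~\ref{lem-slow}, the solution survives and $z(t_{j+1})$ is close to $v_{\ell_j''}(t_{j+1})>Z_{j+1}$. This is $(H_3)$.

Let $z(t_j)=Z_j$. The function $v_{\ell_j'}$ blows up at an interior point of $I_j$, not later than $t^*-h$. By Lemma~\ref{lem-slow}, at a fixed earlier point of $I_j$ the quantity $\min\{u,z\}$ exceeds $C_p(\alpha h)^{-1/(p-1)}$. It is non-decreasing on $I_j$, so Lemma~\ref{lem-neg} shows that the solution does not survive. This completes $(H_2)$ and the proof. \qed

\subsection{The profile of a spike}

Near a simple zero $\sigma_i$, spikes will be described by positive solutions of
\begin{equation}\label{inner}
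\begin{gathered}
U''+U'+sU^p=0\quad\text{on }\R,\\
U(s)^{p-1}\le C(1+|s|)^{-2},\qquad U'\le-U/2\ \text{ near }+\infty.
\end{gathered}
\end{equation}
We use the generalized Pohozaev function of Kwong and Li \cite{KL}, in the way developed in \cite{KT,SW}. It is singular where the coefficient $s$ changes sign, and we get its positivity with the help of a reflection argument.

\begin{lemma}\label{lem-inner}
Problem \eqref{inner} has at most one positive solution $U$. Moreover, let $V\not\equiv0$ solve $V''+V'+psU^{p-1}V=0$, with $e^{s/2}V$ bounded near $-\infty$. Then, as $s\to+\infty$, $V$ has a finite non-zero limit and $V'\to0$.
\end{lemma}

\begin{proof}
Put $\psi=e^{s/2}U$, $s_0=2/(p-1)$ and $f(s)=se^{-s/s_0}$. Then
\begin{equation}\label{psi}
\psi''-\tfrac14\psi+f\psi^p=0,
\end{equation}
and $f'$ has the sign of $s_0-s$. At $-\infty$, $U$ and $U'$ are bounded, so $\psi,\psi'=O(e^{s/2})$. At $+\infty$, $\psi$ is bounded and $f\psi^{p-1}=sU^{p-1}$ decays exponentially. Hence $e^{s/2}\psi$ has a positive limit and $\psi'=O(e^{-s/2})$.

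\smallskip\noindent\textit{Step 1. We have $\psi'\geq0$ on $(-\infty,s_0]$.}
The energy $H=\frac12\psi'^2-\frac18\psi^2+f\psi^{p+1}/(p+1)$ vanishes at $\pm\infty$, and $H'=f'\psi^{p+1}/(p+1)$. Therefore
\begin{equation}\label{poh}
H>0\ \text{ on }\R,\qquad\int_\R f'\psi^{p+1}=0.
\end{equation}
At a critical point of $\psi$, $H>0$ gives $f\psi^{p-1}>1/4$, that is, $\psi''<0$. So $\psi$ has a single critical point $s_*$.

Suppose that $s_*<s_0$. For $0<y<\psi(s_*)$, define $x_\pm(y)>0$ by $\psi(s_*\pm x_\pm)=y$, and put $P_\pm(y)=\psi'(s_*\pm x_\pm)^2$. By \eqref{psi},
\[
P_+(y)-P_-(y)=2\int_y^{\psi(s_*)}\bigl[f(s_*+x_+(\xi))-f(s_*-x_-(\xi))\bigr]\xi^p\,d\xi.
\]
The bracket is positive for $\xi$ near $\psi(s_*)$. If it is positive for all $\xi>y$, then $P_+>P_-$ there, and so $x_+(y)<x_-(y)$. In that case, at $\xi=y$,
\[
f(s_*+x_+)>f(s_*-x_+)>f(s_*-x_-),
\]
the first inequality being equivalent to $x_+>s_*\tanh(x_+/s_0)$. Thus the bracket is always positive. This contradicts $P_\pm(0^+)=0$.

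\smallskip\noindent\textit{Step 2. A positive Pohozaev function.}
For $s>0$, let $\alpha=f^{-\nu}$ with $\nu=2/(p+3)$, and set
\[
J[\psi]:=\alpha H-\tfrac12\alpha'\psi\psi'+\tfrac14\alpha''\psi^2.
\]
For every positive solution of \eqref{psi}, differentiation gives
\begin{equation}\label{Jprime}
J[\psi]'=\tfrac14(\alpha'''-\alpha')\psi^2.
\end{equation}
Let $l=\alpha'/\alpha=1-2\nu-\nu/s$. It is increasing and vanishes at $s_0$. On $(0,s_0]$ we thus have $\alpha'\le0<\alpha''$, and $J[\psi]>0$ by Step~1 and \eqref{poh}. For $s>s_0$ we have $0<l<1-2\nu$. Using $3ls^{-2}\le l^3+2s^{-3}$, we find
\[
\frac{\alpha'''-\alpha'}\alpha=l^3-l+\nu(3ls^{-2}-2s^{-3})\le(1+\nu)l^3-l<0.
\]
Since $J[\psi]=O(e^{-2\nu s})$ at $+\infty$, we conclude that $J[\psi]>0$ on $(0,+\infty)$.

\smallskip\noindent\textit{Step 3. Conclusion.}
We exclude two situations together.

In the first one, a second solution of \eqref{inner} gives a function $\tilde\psi\ne\psi$. We then put
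\[
R=\tilde\psi/\psi-1,\qquad X=(1+R)^2J[\psi]-J[\tilde\psi].
\]
In the second one, $\phi''-\frac14\phi+pf\psi^{p-1}\phi=0$ has a bounded solution $\phi\not\equiv0$. Then $\phi,\phi'=O(e^{-|s|/2})$, and we put
\[
R=\phi/\psi,\qquad X=2RJ[\psi]-\tfrac{d}{d\xi}J[\psi+\xi\phi]\big|_{\xi=0}.
\]
In both cases, on $(-\infty,0]$ the function $R\psi$ is a bounded non-trivial solution of an equation $y''=q(s)y$ with $q\geq1/4$. So it has no zeros there. Exchanging $\psi$ and $\tilde\psi$, or changing the sign of $\phi$, we may assume $R>0$ on $(-\infty,0]$. In both cases we also have:
\begin{itemize}
\item[(a)] $\Omega=\psi^2R'$ vanishes at $-\infty$, and $\Omega'$ has the sign of $-sR$;
\item[(b)] $X(+\infty)=0$, and $X'$ has the sign of $R'$ on $(0,+\infty)$;
\item[(c)] at a critical point $s>0$ of $R$, the function $X$ has the sign of $-R$.
\end{itemize}
Here (a) is the Wronskian identity. For (b), $R$ is bounded at $+\infty$, and by \eqref{Jprime} $X'$ equals $2(1+R)R'J[\psi]$ or $2R'J[\psi]$. In (c) the quadratic terms of $J$ cancel. What remains is $\alpha f\psi^{p+1}/(p+1)$ times $(1+R)^2-(1+R)^{p+1}$, or times $-(p-1)R$.

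In the first case, $\int f'\psi^{p+1}(1+R)^{p+1}=0$ by \eqref{poh} for $\tilde\psi$. In the second, differentiating \eqref{psi} and integrating against $\phi$ gives $\int f'\psi^{p+1}R=0$. As $f'$ changes sign only once, comparison with \eqref{poh} shows that $R$ is not strictly increasing on $\R$.

By (a), $\Omega$ therefore has a first zero $s_1>0$, where $R>0$ and $\Omega'<0$. Let $s_2\le+\infty$ be its next zero. By (c) and (b), $X(s_1)<0$ and $X$ decreases on $(s_1,s_2)$, so $X(s_2)<0$. This excludes $s_2=+\infty$. But if $s_2$ is finite, then $\Omega'(s_2)\geq0$, so $R(s_2)\le0$ and $X(s_2)\geq0$. Both situations are thus impossible.

In particular $e^{s/2}V$ is unbounded at $+\infty$. Since $sU^{p-1}$ decays exponentially, $V$ has a finite limit and $V'\to0$. A zero limit would give $V=O(e^{-s})$, so the limit is not zero.
\end{proof}

\subsection{The exact count: proof of Theorem~\ref{th2}}

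We keep the notation of Section~\ref{sec42} and write $\Sigma=\{\sigma_i:i\in\Z\}$. In this section all solutions are entire and non-negative, and $c$ is large. To prove that a statement holds uniformly for large $c$, it is enough to prove it along a subsequence of any sequence of solutions $u_n$ with $c_n\to\infty$. By periodicity, the point under consideration may be kept in a bounded set.

\smallskip\noindent\textit{Step 1. A universal bound.} We claim that
\begin{equation}\label{univ}
u(t)^{p-1}\le C\bigl(\dist(t,\Sigma)+1/c\bigr)^{-2}.
\end{equation}
Let $u>0$, move $\sigma_i$ to $0$ and put $\theta=\tau_i/2$. By Lemma~\ref{lem-pos}$(ii)$, $z(\theta)>0$. For $4/c\le t\le\theta$, we use \eqref{two} with $(\theta_1,\theta_2,\theta_3)=(t/4,t/2,t)$. Together with \eqref{avg}, it gives $u\le Ct^{-2/(p-1)}$ on $[t,\tau_i]$.

The function $c^{-2/(p-1)}u(s/c)$ solves $U''+U'+c\,a(s/c)U^p=0$, and $c\,a(s/c)\geq\gamma s$ on $[0,4]$. It is bounded there by the argument of Lemma~\ref{lem-bound}. This proves \eqref{univ} on every positivity interval.

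On $[\tau_{i-1},0]$, $u$ is a convex function of $-e^{-ct}$. So it suffices to consider $t\le-2/c$ in a fixed neighborhood of $0$. If $u'(t)\le0$, then $u(t)\le u(\tau_{i-1})\le C$. Otherwise $u(t)=\min\{u,z\}(t)$, and Lemma~\ref{lem-neg} applies with $h=|t|/2$ and $\alpha=\gamma|t|$.

\smallskip\noindent\textit{Step 2. The limit away from $\Sigma$.}
Let $c_n\to\infty$. On compact intervals disjoint from $\Sigma$, \eqref{univ} bounds $z_n'$ and the mean value of $z_n=u_n+u_n'/c_n$. By \eqref{relax}, along a subsequence $u_n$ and $z_n$ converge locally uniformly on each $(\sigma_{i-1},\sigma_i)$ to some $v_{L_i}$. Necessarily $L_i\le\min\{A(\sigma_{i-1}),A(\sigma_i)\}$.

If $L_i<A(\sigma_i)$, then by Lemma~\ref{lem-slow} the convergence extends across $\sigma_i$, and $L_{i+1}=L_i$. If $L_i=A(\sigma_i)$, we call $\sigma_i$ a \textit{spike}. In both cases $L_{i+1}\le L_i$, and hence $L_i\le A(\sigma_h)$ for all $h\le i$. As the numbers $A(\sigma_h)$ are distinct, every spike is a record. Since $A(+\infty)=-\infty$, a finite level $L_i$ equals the value of $A$ at the next spike.

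The level at $t_j$ thus belongs to $\{\ell_{j+1},\ell_{j+2},\dots\}\cup\{-\infty\}$, and it is $\ell_{j+1}$ exactly when $\sigma_{j+1}^*$ is a spike. Recall that $\ell_{j+2}<\ell_j''<\ell_{j+1}<\ell_j'$. It follows that, for large $c$, all solutions satisfy $z(t_j)<Z_j$ for all $j$. By Lemma~\ref{lem-pos}, they all belong to $\mathcal K$. Since $\mathcal K$ is compact, it only remains to prove that the code is injective.

Call $\sigma_{j+1}^*$ \textit{active} for $u$ if $\omega_j(u)=1$. Along a convergent sequence, a spike is active for all large $n$, and any other point is inactive for all large $n$. Let $\Delta=\min_j(\ell_j-\ell_{j+1})$. Fix $\delta>0$ so small that the intervals $[\sigma_i-\delta,\sigma_i+\delta]$ contain no other zero of $a$, cover at most half of each period, and satisfy $2^p\int_{\sigma_i-\delta}^{\sigma_i+\delta}|a|\le\Delta/2$. Call a time \textit{quiet} if its distance from every active point is at least $\delta$. The description of the limits gives:
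\begin{itemize}
\item[(Q1)] $u\le K$ at all quiet times;
\item[(Q2)] for each $\beta>0$ there is an integer $N$ such that, for large $c$, $u(t)\le\beta$ whenever $[t-T,t+NT]$ contains no active point.
\end{itemize}
For (Q2), observe that the limit level at $t$ is at most $A(t+NT)=A(t)-N|\int_0^Ta|$.

By \eqref{univ} and (Q1), we can fix $S>0$ such that
\begin{equation}\label{small}
p|a|u^{p-1}\le c/16\quad\text{at distance at least $S/c$ from the active points.}
\end{equation}

\smallskip\noindent\textit{Step 3. The limit at an active point.}
Let $\sigma_i=0$ be active for all $u_n$. By \eqref{univ}, a subsequence of
\[
U_n(s):=\bigl(a'(0)/c_n^2\bigr)^{1/(p-1)}u_n(s/c_n)
\]
converges in $\mathcal C^1_{\rm loc}$ to a function $U\geq0$. It satisfies the equation and the first bound in \eqref{inner}. We use the following fact, in which $K$ does not depend on $t'\in[-\delta,\delta]$:
\begin{equation}\label{obs}
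\begin{gathered}
\text{if $u_n(t')\le2z_n(t')$ and $au_n^{p-1}<c_n/4$ on $[t',\delta]$,}\\
\text{then $u_n\le K$ on $[t',\delta]$.}
\end{gathered}
\end{equation}
Indeed, where $u=2z$ we have $(2z-u)'=cu/2-2au^p>0$, so the inequality $u\le2z$ persists. Then $W=z^{1-p}/(p-1)$ satisfies $|W'|\le2^p|a|$. The level after the spike is at most $A(0)-\Delta$, so $W(\delta)\geq\Delta$ for large $n$. Hence $W\geq\Delta/2$ on $[t',\delta]$, which proves \eqref{obs}.

If $U\equiv0$, then by \eqref{small} we can apply \eqref{obs} at every fixed $t'\in(-\delta,0)$. This is impossible, because $v_{A(0)}(t')\to\infty$ as $t'\to0^-$. So $U>0$, and $u_n(s/c_n)\to\infty$ for each $s$.

By \eqref{small} and \eqref{obs}, after time $S/c_n$ we have $u_n>2z_n$, that is $u_n'<-c_nu_n/2$, as long as $u_n>K$. From then until time $\delta$ we have $u_n\le K$. In particular $U'\le-U/2$ for $s\geq S$, so $U$ is the unique solution of \eqref{inner}. We also obtain
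\begin{equation}\label{ints}
\int_{S/c_n}^\delta|a|u_n^{p-1}\le C,\qquad\int_{-\delta}^{-S/c_n}|a|u_n^{p-1}\to\infty.
\end{equation}
The first relation comes from the exponential decay just proved. The second one follows from Fatou's lemma, since $|a|v_{A(0)}^{p-1}\sim2/((p-1)|t|)$.

\smallskip\noindent\textit{Step 4. An invariant cone.}
Suppose that $u\ne\tilde u$ have the same code. The pair $(D,E)=(u-\tilde u,z-\tilde z)$ is bounded, never vanishes, and satisfies
\[
D'=c(E-D),\qquad E'=-agD,\qquad g:=\frac{u^p-\tilde u^p}{u-\tilde u}.
\]
Here $g$ is extended by continuity, and lies between $\max\{u,\tilde u\}^{p-1}$ and $p$ times this number. For $\chi=D/E$ we have
\begin{equation}\label{chi}
\chi'=c(1-\chi)+ag\chi^2,\qquad(\log|E|)'=-ag\chi.
\end{equation}
In the region described in \eqref{small}, the cone $|D|\le2|E|$ is therefore forward invariant. After a time $3/c$ spent in it, $|\chi-1|\le1/2$.

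The pair lies in the cone at some quiet time. Otherwise, the norm $\max\{|D|,|E|\}$ would equal $|D|$ and decay at rate at least $c/2$ at all quiet times. At the other times its logarithmic growth rate is at most $|a|g$, whose integral over a period is $O(\log c)$ by \eqref{univ}. The norm would then be at least halved in each period, so it would be unbounded as $t\to-\infty$.

\smallskip\noindent\textit{Step 5. Expansion at an active point.}
Let $0$ be active, and let the pair be in the cone at time $-\delta$. We claim that it is in the cone at time $\delta$, and that $|E(\delta)/E(-\delta)|\to\infty$ uniformly as $c\to\infty$.

By \eqref{chi} and \eqref{ints}, $|E(-S/c)/E(-\delta)|\to\infty$. By Step~3, $u$ and $\tilde u$ have the same limit profile $U$. So, along a subsequence, $D(s/c)/E(-S/c)$ converges in $\mathcal C^1_{\rm loc}$ to a solution $V\not\equiv0$ of $V''+V'+psU^{p-1}V=0$. For $s\le-S$, the bound $|\chi-1|\le1/2$ gives $V'/V\geq-1/3$. Hence $e^{s/2}V$ is bounded near $-\infty$.

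By Lemma~\ref{lem-inner}, $|V|<2|V+V'|$ at some $S'\geq S$. Thus the pair is in the cone at time $S'/c$, with $|E(S'/c)|\geq\gamma|E(-S/c)|$. It stays there until time $\delta$, and by \eqref{ints} the further change of $\log|E|$ is bounded. This proves the claim.

\smallskip\noindent\textit{Step 6. Quiet intervals.}
Let $I$ be an interval of quiet times, with the pair in the cone at its left endpoint $t'$. We claim that $I$ is bounded, and that $\log|E|$ decreases along $I$ by at most a constant independent of $c$ and $I$.

Put $\gamma_0=\frac12|\int_0^Ta|$ and $C_0=2p\int_0^T|a|$. Fix $\vartheta\in(0,1)$ with
\[
(C_0+\gamma_0/2)\sum_{i\geq1}\vartheta^{i(p-1)}\le\gamma_0/2.
\]
Let $\beta$ be small, as specified below, and take $N$ from (Q2). Consider the periods $P_k=[t'+(k+1)T,t'+(k+2)T]$, $k\geq0$, such that $P_k+NT\subset I$. The part of $I$ outside $P_1\cup P_2\cup\dots$ has length at most $(N+3)T$, so by (Q1) its contribution is bounded. Let $\mu_k\le\beta$ be the maximum of $\max\{u,\tilde u\}$ on $P_k$, and let $d_k$ be the increment of $\log|E|$ on $P_k$. By \eqref{chi}, $d_k\geq-C_0\mu_k^{p-1}$.

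Call $k\geq1$ \textit{good} if $\mu_k\geq\vartheta\mu_{k-1}$. At some point in the first half of $P_{k-1}$ we have $|u'|\le2\mu_{k-1}/T$. For good $k$, the identity $(e^{ct}u')'=-ce^{ct}au^p$ then gives
\[
|u'|\le C(e^{-cT/2}+\beta^{p-1})\mu_k\quad\text{on }P_k,
\]
and the same holds for $\tilde u$. So, for $\beta$ small and $c$ large, $g/\mu_k^{p-1}$ is uniformly close on $P_k$ to a constant in $[1,p]$. Also $\chi=1+O(1/c)$ there, by \eqref{chi}. Hence $d_k\geq\gamma_0\mu_k^{p-1}$ for good $k$.

Along a run of indices which are not good, $\mu_k$ decays at least geometrically with ratio $\vartheta$. We group each such run with the index preceding it. The choice of $\vartheta$ yields
\[
\sum_{k=1}^nd_k\geq\frac{\gamma_0}2\sum_{k=1}^n\mu_k^{p-1}-\frac{\gamma_0}2\mu_0^{p-1}.
\]
This is the required lower bound. If $I$ were unbounded, the boundedness of $E$ would force $\mu_k\to0$. Then $E=D/\chi\to0$, against the lower bound. The claim is proved.

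By Steps 4--6, the pair meets infinitely many active points in forward time. For large $c$, $|E|$ is at least doubled from the end of one quiet interval to the end of the next. This contradicts the boundedness of $E$. So the code is injective. \qed

\subsection{The sharp threshold: proof of Theorem~\ref{th3}}

For small $\eps$, the weight $a=b-\eps$ satisfies $(a_1)$ and \eqref{mean}.

\begin{proof}[Proof of $(i)$]
Under $(a_1)$ and \eqref{mean}, equation \eqref{eq} has a positive $T$-periodic solution for every $c$ \cite{FZ15}. It is therefore enough to show that, for each $k$, there is at most one positive $kT$-periodic solution.

Let $u$ be such a solution, and put $w=u^{1-p}/(p-1)$ and $V=w+w'/c-B$. Then
\begin{equation}\label{weq}
w''+cw'=ca+\kappa\frac{w'^2}w,\qquad V'=\frac\kappa c\frac{w'^2}w-\eps.
\end{equation}
Let $V$ attain its minimum $V_0$ at $t_0$. Integrating over $[t_0-T,t_0]$, we get
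\begin{equation}\label{fisher}
4\kappa\int_{t_0-T}^{t_0}\bigl|(\sqrt w)'\bigr|^2\le c\eps T.
\end{equation}
Also $V(t)\le V_0+\eps(t_0-t)$ for $t\le t_0$. Now $w(t)=c\int_0^\infty e^{-cs}(B+V)(t-s)\,ds$. Writing $B_c(t)=c\int_0^\infty e^{-cs}B(t-s)\,ds$, we obtain $w\geq V_0$ on $\R$ and
\begin{equation}\label{wB}
0\le w-B_c-V_0\le\eps(T+1/c)\quad\text{on }[t_0-T,t_0].
\end{equation}

We claim that $cV_0\to+\infty$ as $\eps\to0$, uniformly in $c\in[c_0,\lambda_1/\eps]$, in $k$ and in $u$. Suppose that $cV_0$ stays bounded above along a sequence. By \eqref{wB}, $V_0$ is bounded below. So we may assume that $c\to\bar c\in[c_0,\infty]$, that $V_0\to\bar V\in\R$, and that $t_0$ converges modulo $T$. Set $B_\infty=B$. By \eqref{wB}, \eqref{fisher} and weak lower semicontinuity, $B_{\bar c}+\bar V\geq0$ and
\[
4\kappa\int_0^T\Bigl|\Bigl(\sqrt{B_{\bar c}+\bar V}\Bigr)'\Bigr|^2\le T\liminf c\eps.
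\]
If $\bar c<\infty$, the right-hand side is zero. Then $B_{\bar c}$, and hence $B$, is constant, which is false. If $\bar c=\infty$, then $\bar V\le0$, and so $\bar V=0$ because $\min B=0$. The inequality becomes $\Lambda\le\lambda_1$, which is false too. This proves the claim.

Consequently, for small $\eps$, all these solutions satisfy $p|a|u^{p-1}\le\kappa|a|/V_0<c/4$. If $u\neq\tilde u$ are two of them, $y=e^{ct/2}(u-\tilde u)$ solves an equation $y''=q(t)y$ with $q>0$. So $y$ has at most one zero, and by periodicity it has none.

We may thus assume that $D=w-\tilde w>0$. We finish with a version for differences of the argument of Brown and Hess \cite{BH} used in \cite{BF}. Put $\varphi=w'/w$. Since $\tilde w'^2/\tilde w\geq2\varphi\tilde w'-\varphi^2\tilde w$, equation \eqref{weq} gives
\[
\bigl(e^{ct}w^{-2\kappa}D'\bigr)'\le-\kappa e^{ct}w^{-2\kappa}\varphi^2D.
\]
Integration over a period, starting at a zero of $D'$, shows that $\varphi\equiv0$. Then $u$ is constant and $a\equiv0$, a contradiction.
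\end{proof}

\begin{proof}[Proof of $(ii)$]
It suffices to verify the hypotheses of Proposition~\ref{prop}, with $r=1$, far along any sequence with $\eps\to0$ and $c\eps\to\lambda\in(\Lambda,\infty]$. Fix $t_0$ with $b(t_0)>0$ and let $t_j=t_0+jT$. We apply Lemma~\ref{lem-pos} on a fixed interval around $t_0$ where $b>0$; its proof is uniform for small $\eps$. For any fixed $\eta>0$, it gives $(H_1)$ and the case $z(t_0)=0$ of $(H_2)$.

Let $\mathcal N$ be the finite set of zeros of $B$ in $(t_0,t_1)$, and put
\[
\Psi(t)=\int_{t_0}^t\Bigl(\frac\kappa\lambda\frac{b^2}B-1\Bigr),\qquad\text{so that }\ \Psi(t_1)=T\Bigl(\frac\Lambda\lambda-1\Bigr)<0.
\]
We can choose $\mu_Z<-\min_{\mathcal N}\Psi<\mu_Y$ and $\beta\in(0,1)$ such that
\[
\mu_Y+\Psi(t_1)+\beta<\mu_Z,\qquad|\mu_Y+\Psi|,\ |\mu_Z+\Psi|>3\beta\ \text{ on }\mathcal N.
\]
Set $W=z^{1-p}/(p-1)$, $\rho=u/z$ and $M=(W-B)/\eps$. System \eqref{sys} becomes
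\begin{equation}\label{Wrho}
W'=a\rho^p,\qquad\rho'=c(1-\rho)+\frac{a\rho^{p+1}}{(p-1)W}.
\end{equation}
Let $Y<Z$ be the values of $z(t_0)$ for which $M(t_0)$ equals $\mu_Y$ and $\mu_Z$, respectively. Consider a solution with $M(t_0)=\mu\in\{\mu_Y,\mu_Z\}$ and $|u(t_0)-z(t_0)|\le\eta$.

We claim that, if $\eta$ is small, then for each fixed $\delta\in(0,\beta)$, far along the sequence,
\begin{equation}\label{Mest}
|M-\mu-\Psi|\le\beta,\quad|\rho-1|\le\tfrac14\qquad\text{as long as $W\geq\delta\eps$ and $t\le t_1$.}
\end{equation}
By continuation, we may prove this assuming $|M-\mu-\Psi|\le1$ and $|\rho-1|\le1/2$. Then $B+\eps\le C_\delta W$. Since $b^2\le CB$, it follows that $a^2+b^2\le C_\delta W$. Hence $|a|/W\le C_\delta\eps^{-1/2}\le C_\delta c^{1/2}$, and \eqref{Wrho} gives
\[
|\rho-1|\le C\eta e^{-c(t-t_0)}+C_\delta c^{-1/2}.
\]
Let $\Phi(\rho)=\int_1^\rho\frac{x^p-1}{x-1}\,dx$. Eliminating $c(\rho-1)$ by means of \eqref{Wrho}, we find
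\[
M'=\frac b\eps(\rho^p-1)-\rho^p
=\frac1{c\eps}\left[\frac{\Phi'(\rho)\rho^{p+1}}{p-1}\,\frac{ab}W-b\,\frac d{dt}\Phi(\rho)\right]-\rho^p.
\]
The first term in the bracket is bounded by $C_\delta$, and tends to $\kappa b^2/B$ locally uniformly away from $\mathcal N\cup\{t_0\}$. By integration by parts, the integral of the second one is at most $C\eta+o(1)$ in absolute value, with $C$ independent of $\delta$. This proves \eqref{Mest}.

Let $\mu=\mu_Y$. Then $M>\beta$ near $\mathcal N$, while $B/\eps\to\infty$ elsewhere. So $W/\eps=B/\eps+M$ never reaches $\delta$. The solution survives, and $M(t_1)\le\mu_Y+\Psi(t_1)+\beta<\mu_Z$. This means that $z(t_1)>Z$, which is $(H_3)$.

Let $\mu=\mu_Z$, and let $\sigma$ be the first point of $\mathcal N$ where $\mu+\Psi<0$. By \eqref{Mest}, $W$ reaches $\delta\eps$ at a first time $t'<\sigma$. There $B/\eps=\delta-M$ is bounded. Since $M>\delta$ near the earlier points of $\mathcal N$, we get $t'\to\sigma$, and then $B(t')\geq\beta\eps$. Therefore $h=(\sigma-t')/2$ satisfies $h\geq\gamma\sqrt\eps$ and $ch\to\infty$, and $a\le-\gamma h$ on $[t',t'+h]$. If the solution survived, Lemma~\ref{lem-neg} and $\rho(t')\geq3/4$ would give
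\[
\frac1{(p-1)\delta\eps}=z(t')^{p-1}\le\frac C\eps,
\]
with $C$ independent of $\delta$. This is false for $\delta$ small. So $(H_2)$ holds.
\end{proof}

\section{Final remarks}\label{sec5}

The number of solutions depends on the sign of the friction. For $c<0$, the role of the records is played by the points $\tau_i$ with $A(\tau_i)>A(\tau_h)$ for all $h>i$. Take a $\mathcal C^1$ weight with four simple zeros in a period, whose integrals over the successive nodal intervals are $1,-2,3,-4$. By Theorem~\ref{th2}, there are exactly three positive $T$-periodic solutions for $c\gg0$, and exactly one for $c\ll0$.

For weights $q^+-\mu q^-$, the results of \cite{BBV,FZ17} give at least $2^m-1$ positive $T$-periodic solutions when $\mu$ is large. With strong friction, the relevant size of $\mu$ becomes explicit. Indeed, $r=m$ if and only if
\[
\mu\int_{\tau_i}^{\sigma_{i+1}}q^->\int_{\sigma_i}^{\tau_i}q^+\qquad\text{for }i=1,\dots,m.
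\]
For smaller $\mu$, under the hypotheses of Theorem~\ref{th2} and for large $c$, there are strictly fewer than $2^m-1$ such solutions.

We have not described the whole $(c,\eps)$-plane. Our theorems say nothing about a fixed weight as $c\to0$, nor about the window $c\eps=\Lambda+o(1)$. Across that window the dynamics passes from a single positive periodic solution to a full shift, and the period map strongly contracts area. We expect period-doubling cascades and strange attractors made of positive solutions to occur there, but we have no proof of this.

\end{document}
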